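\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\caC}{\mathcal C}
\newcommand{\caH}{\mathcal H}
\newcommand{\caI}{\mathcal I}
\newcommand{\caN}{\mathcal N}
\newcommand{\caO}{\mathcal O}
\newcommand{\SAP}{{\rm SAP}}
\newcommand{\bsgamma}{{\boldsymbol\gamma}}

\begin{document}

\title[The critical curve of interacting polygons]{A short derivation of the critical curve for interacting self-avoiding polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Betz, Sch\"afer and Taggi which locates the critical curve of interacting self-avoiding polygons. One application of Jensen's inequality treats both phases, and the only combinatorial input is the exponential growth rate of self-avoiding walks and polygons. We also show that, throughout the phase of long polygons, the model is exponentially close to a product measure.
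\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, and for $L\ge3$ let $\Lambda_L=(\bbZ/L\bbZ)^d$ be the nearest neighbour torus, with origin $o$. By a \emph{polygon} of length $n\ge2$ we mean a directed cycle through $n$ distinct vertices. In particular, a step to a neighbour followed by the step back is a polygon of length two. In the model of interacting self-avoiding polygons (ISAP), each vertex carries either a polygon passing through it or the empty polygon. Every step has energy $\alpha$, and every visit to a vertex after the first has energy $\lambda$. Betz, Sch\"afer and Taggi \cite{BST} introduced the model as a link between the classical self-avoiding polygon \cite{MS}, at $\lambda=0$, and random lattice permutations, at $\lambda=\infty$.

Their main theorem says that the line $\alpha+\lambda=\log\mu$, where $\mu$ is the connective constant, separates bounded from unbounded mean polygon length. Their proof, the only earlier one that we know of, uses a tail estimate for the total length on one side of the line. On the other side it uses an adaptation of the space-filling theorem of Duminil-Copin, Kozma and Yadin \cite{DKY}. We show that neither is needed, since both halves of the theorem follow from the elementary inequality \eqref{key} below.

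\section{The model and its critical curve}

\subsection{Definitions and results}

We write $\|\gamma\|$ for the length of a polygon $\gamma$, and $\zeta$ for the empty polygon, which has length zero and visits no vertex. The set $\SAP_x$ consists of $\zeta$ and all polygons in $\Lambda_L$ through $x$, and $\SAP_{x,n}$ is the set of its elements of length $n$.

On $\bbZ^d$, let $\SAP(n)$ be the set of polygons of length $n$ through the origin, and let $c_n$ be the number of $n$-step self-avoiding walks from the origin. The one result that we quote in our proofs is the classical fact that the limits
\begin{equation}\label{mu}
\mu=\lim_{n\to\infty,\ n\text{ even}}|\SAP(n)|^{1/n}=\lim_{n\to\infty}c_n^{1/n}
\end{equation}
exist in $(0,\infty)$ and agree; see Hammersley \cite{H} or \cite[Section 3.2]{MS}.

A configuration is a family $\bsgamma=(\gamma_x)_{x\in\Lambda_L}$ in $\Omega=\prod_{x\in\Lambda_L}\SAP_x$. Let $\caO_x$ be the number of $y\in\Lambda_L$ such that $\gamma_y$ visits $x$. The total length and the total overlap are
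\[
\caC=\sum_{x\in\Lambda_L}\|\gamma_x\|=\sum_{x\in\Lambda_L}\caO_x,
\qquad
\caI=\sum_{x\in\Lambda_L}\big((\caO_x-1)\vee0\big).
\]
For $\alpha,\lambda\in\bbR$, the ISAP measure $\bbP_{L,\alpha,\lambda}$ is the probability measure on $\Omega$ proportional to $e^{-\caH}$, where
\[
\caH=\alpha\,\caC+\lambda\,\caI+\sum_{x\in\Lambda_L}\log\big(\|\gamma_x\|\vee1\big).
\]
Its expectation is denoted by $\bbE_{L,\alpha,\lambda}$.

The following is \cite[Theorem 2.1]{BST}, with a rate of divergence added in part (ii).

\begin{theorem}\label{main}
Let $\alpha,\lambda\in\bbR$ and $\ell_L=\bbE_{L,\alpha,\lambda}(\|\gamma_o\|)$.\\
(i): If $\alpha+\lambda>\log\mu$, then $\sup_L\ell_L<\infty$.\\
(ii): If $\alpha+\lambda<\log\mu$, then $\ell_L\to\infty$, and in fact $\liminf_{L\to\infty}\ell_L/L\ge1$.
\end{theorem}

Our second result is a by-product of the proof. It says that in case (ii) the only asymptotic effect of the interaction is to shift $\alpha$.

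\begin{theorem}\label{indep}
Let $0<\delta<\log\mu-\alpha-\lambda$. Then, for all sufficiently large $L$,
\[
\max_{A\subseteq\Omega}\big|\bbP_{L,\alpha,\lambda}(A)-\bbP_{L,\alpha+\lambda,0}(A)\big|\le e^{-\delta L}.
\]
\end{theorem}

\subsection{Discussion of the results}

We take from \cite[Sections 2.2 and 3.1]{BST} the idea of expressing the overlap through the number of unvisited vertices, and the resulting comparison \eqref{density} with independent polygons. Our use of Jensen's inequality is the standard tangent bound for a convex pressure, often named after Gibbs and Bogoliubov.

Convexity of the pressure also appears in the proof of (ii) in \cite{BST}. There it compares two parameters below $\log\mu$, and the information that a single polygon is long at such parameters is drawn from \cite{DKY}. We always compare with a parameter \emph{above} $\log\mu$. For (ii) it then suffices that the partition function of one polygon diverges, which is immediate from \eqref{mu}. For (i), the same comparison replaces the count of ways to distribute the total length among the polygons, the use of Stirling's formula, and the summation of tail bounds.

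One detail of the counting also differs. The bound $|\SAP_{o,n}|\le|\SAP(n)|$ used in \cite{BST} overlooks polygons that wind around the torus, and it fails for $n=L$. We use $|\SAP_{o,n}|\le c_{n-1}$ instead, which comes from the usual lifting of torus walks to $\bbZ^d$ (see, for example, \cite[Section 4.1]{Liu}).

Finally, Theorem \ref{indep} has a consequence for a question in \cite[Section 2.1]{BST}. Call $\gamma_o$ \emph{weakly space filling} if there are $c,\xi>0$ such that, with probability tending to one, every component of the set of vertices at distance at least $\xi$ from $\gamma_o$ has at most $c\log L$ elements. The question is whether this holds whenever $\alpha+\lambda<\log\mu$. Theorem \ref{indep} reduces it to the case $\lambda=0$, $\alpha<\log\mu$, where \cite[Theorem 2.3]{BST} gives a positive answer. (That theorem is proved there for $d=2$, with a reference to \cite[Remark 8]{DKY} for higher dimensions.) No space-filling result is used in the proofs below.

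\section{Proofs of the Theorems}

\subsection{Proof of Theorem \ref{main}}

Put $V=L^d$ and $\rho=\alpha+\lambda$, and abbreviate $\bbP=\bbP_{L,\alpha,\lambda}$ and $\bbQ=\bbP_{L,\rho,0}$. For $s\in\bbR$, let
\[
w_s(\gamma)=\frac{e^{-s\|\gamma\|}}{\|\gamma\|\vee1},
\qquad
z_L(s)=\sum_{\gamma\in\SAP_o}w_s(\gamma)\ \ge\ w_s(\zeta)=1 .
\]
Under $\bbQ$ the polygons are independent, and $\gamma_x$ has law $w_\rho/z_L(\rho)$ on $\SAP_x$.

Let $\caN\in[0,V]$ be the number of vertices $x$ with $\caO_x=0$. Then $\caI=\caC-V+\caN$, so that $\alpha\caC+\lambda\caI=\rho\,\caC+\lambda\caN-\lambda V$. Hence
\begin{equation}\label{density}
\bbP(\bsgamma)=\frac{e^{-\lambda\caN(\bsgamma)}}{\bbE_\bbQ(e^{-\lambda\caN})}\,\bbQ(\bsgamma)\le e^{|\lambda|V}\,\bbQ(\bsgamma).
\end{equation}
Translation invariance gives $\bbE_\bbP(\caC)=V\ell_L$. By Jensen's inequality, \eqref{density} and independence, we have for every $s\in\bbR$
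\[
e^{(\rho-s)V\ell_L}\le\bbE_\bbP\big(e^{(\rho-s)\caC}\big)
\le e^{|\lambda|V}\,\bbE_\bbQ\big(e^{(\rho-s)\caC}\big)
=\Big(e^{|\lambda|}\,\frac{z_L(s)}{z_L(\rho)}\Big)^V .
\]

A polygon in $\SAP_{o,n}$ is determined by its first $n-1$ steps from $o$, and the same steps performed in $\bbZ^d$ form a self-avoiding walk. Thus $|\SAP_{o,n}|\le c_{n-1}$, and
\[
z_L(s)\le K(s):=1+\sum_{n\ge2}c_{n-1}e^{-sn}.
\]
The quantity $K(s)$ does not depend on $L$, and by \eqref{mu} it is finite for $s>\log\mu$. Combining the last two displays and taking logarithms, we obtain
\begin{equation}\label{key}
(\rho-s)\,\ell_L+\log z_L(\rho)\le|\lambda|+\log K(s)<\infty
\qquad\text{for all }s>\log\mu .
\end{equation}

In case (i), choose $s\in(\log\mu,\rho)$. Since $z_L(\rho)\ge1$, inequality \eqref{key} gives
\[
\ell_L\le\frac{|\lambda|+\log K(s)}{\rho-s}\qquad\text{for every }L .
\]

In case (ii), let $n$ be the even one of $L-1$ and $L-2$. Every element of $\SAP(n)$ lies in $(-L/2,L/2)^d$, and is therefore also a polygon of the torus. So $z_L(\rho)\ge|\SAP(n)|\,e^{-\rho n}/n$, and \eqref{mu} yields
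\begin{equation}\label{growth}
\liminf_{L\to\infty}\frac{\log z_L(\rho)}{L}\ge\log\mu-\rho>0 .
\end{equation}
For any $s>\log\mu$, the coefficient $\rho-s$ in \eqref{key} is now negative. Dividing \eqref{key} by $L$ and using \eqref{growth}, we find
\[
\liminf_{L\to\infty}\frac{\ell_L}{L}\ge\frac{\log\mu-\rho}{s-\rho}.
\]
Letting $s\downarrow\log\mu$ completes the proof. \qed

\subsection{Proof of Theorem \ref{indep}}

We keep the notation above and set $f=e^{-\lambda\caN}$ and $m=\bbE_\bbQ(f)$. By the identity in \eqref{density},
\[
2\max_{A\subseteq\Omega}|\bbP(A)-\bbQ(A)|=\bbE_\bbQ|f/m-1|
\le\bbE_\bbQ|f/m-f|+\bbE_\bbQ|f-1|\le2\,\bbE_\bbQ|f-1|,
\]
where the last step uses $\bbE_\bbQ|f/m-f|=|1-m|\le\bbE_\bbQ|f-1|$.

If no polygon visits $x$, then in particular $\gamma_x=\zeta$. Hence $\caN\le M$, where $M$ is the number of $x$ with $\gamma_x=\zeta$, and so $|f-1|\le e^{|\lambda|M}-1$. Under $\bbQ$, the variable $M$ is binomial with parameters $V$ and $1/z_L(\rho)$. It follows that
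\[
\bbE_\bbQ|f-1|\le\Big(1+\frac{e^{|\lambda|}-1}{z_L(\rho)}\Big)^V-1
\le\exp\Big(\frac{e^{|\lambda|}L^d}{z_L(\rho)}\Big)-1 .
\]
Since $\delta<\log\mu-\rho$, estimate \eqref{growth} shows that the right-hand side is at most $e^{-\delta L}$ for large $L$. \qed

\end{document}
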